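\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{{\rm e}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cV}{\mathcal V}
\def\xn{|\!|\!|}

\begin{document}

\title[Asymptotics for the parabolic-parabolic Keller-Segel system]{Self-similar asymptotics below the critical mass\\ for the parabolic-parabolic Keller-Segel system\\ with large relaxation time}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
\noindent
Solutions of the parabolic-elliptic Keller-Segel system on the plane with mass below $8\pi$ are asymptotically self-similar. For the parabolic-parabolic system, such a description has been available only under additional conditions on the solution. We prove it for every mass below $8\pi$, with no symmetry, smallness or decay assumption, as soon as the relaxation time of the chemical exceeds an absolute constant. In the same regime, a nonnegative solution starting from a finite measure is unique if no atom of that measure exceeds $8\pi$. The number $8\pi$ is optimal in both statements.

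\bigskip

\noindent{\bf Key words and phrases:} chemotaxis, parabolic-parabolic Keller-Segel model, large time behavior, self-similar solutions, uniqueness

\noindent{\bf 2020 Mathematics Subject Classification:} 35Q92, 35B40, 35K40.
\end{abstract}

\maketitle

\section{Introduction}

We study the large time behavior of nonnegative solutions of the system
\begin{align}
u_t&=\nabla\cdot(\nabla u-u\nabla v), && x\in\R^2,\ t>0,\label{pop}\\
\tau v_t&=\Delta v+u, && x\in\R^2,\ t>0.\label{ch}
\end{align}
Here $u$ is the density of cells and $v$ is the concentration of the attractant which they produce. A large relaxation time $\tau>0$ corresponds to a slowly diffusing chemical. In the initial condition
\begin{equation}\label{ini}
u(\cdot,0)=u_0,\qquad v(\cdot,0)=v_0,
\end{equation}
$u_0$ is a nonnegative measure of mass $M\in(0,\infty)$ and $0\le v_0\in L^1(\R^2)\cap H^1(\R^2)$. By a solution we always mean a nonnegative mild solution, as defined in Section~2.

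The mass is conserved, and it is also invariant under the scaling of the system. The natural candidates for the asymptotics are therefore the self-similar solutions
\begin{equation}\label{ss}
u_M(x,t)=\frac1t\,U_M\Big(\frac{x}{\sqrt t}\Big),\qquad v_M(x,t)=V_M\Big(\frac x{\sqrt t}\Big),
\end{equation}
which correspond to the data $(M\delta_0,0)$. We recall from \cite[Th.~1, Th.~4 and Sec.~2]{BCD} that for $\tau\ge17$ there is $M_\tau\ge\frac{4\pi}{\e}\frac{\tau-1}{\log\tau}>8\pi$ with the following property. Smooth positive profiles with Gaussian decay exist for every $M\in(0,M_\tau]$, and there are at least two of them for every $M\in(8\pi,M_\tau)$.

For $\tau=0$ the subcritical theory is well understood. Solutions with $M<8\pi$ converge to the self-similar solution of the same mass \cite{BDP}, and the Cauchy problem is well posed for measures whose atoms are smaller than $8\pi$ \cite{BM}. These results rely on the free energy in self-similar variables, which is a Lyapunov functional.

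For $\tau>0$ that functional is no longer monotone, and much less is known. Solutions with $M<8\pi$ are global in time \cite{CC,M}, and they are unique in the free energy class \cite{CM}. Recently, Hosono proved global existence for $M=8\pi$ \cite{H1} and boundedness of radial solutions for $M<8\pi$ \cite{H2}. Convergence to \eqref{ss} has been shown for small data in \cite{N}, and under additional size or decay conditions in \cite{CEM}. Stability of the profile for small $\tau$ is proved in \cite{CM} (the radial case) and in \cite{ACM} (the general case). The question whether \emph{all} subcritical solutions are asymptotically self-similar has remained open. Our main result answers it for large $\tau$, with a threshold that depends neither on the data nor on the mass.

\begin{thm}\label{main}
There exists an absolute constant $\tau_0$ such that the following holds for all $\tau\ge\tau_0$. Let $(u,v)$ be a global solution of \eqref{pop}--\eqref{ini} with $M<8\pi$ and
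\begin{equation}\label{mom}
\int\log(1+|x|^2)\dd u_0(x)<\infty .
\end{equation}
Then, for each $p\in[1,\infty]$,
\begin{equation}\label{conv}
\lim_{t\to\infty}\Big(t^{1-1/p}\|u(t)-u_M(t)\|_p+\|v(t)-v_M(t)\|_\infty\Big)=0 .
\end{equation}
The same is true for $M=8\pi$ if, in addition, $\sup_{t>0}t^{1/2}\|u(t)\|_2<\infty$.
\end{thm}

By the existence results quoted above, Theorem \ref{main} applies in particular to every $u_0\in L^1\cap L^\infty$ with $M<8\pi$ and \eqref{mom}, and to every admissible $v_0$, however large. Its counterpart at $t=0$ is a uniqueness theorem. It shows also that $u_M$ is unambiguously defined for $M\le8\pi$.

\begin{thm}\label{uniq}
Let $\tau\ge\tau_0$ and $v_0=0$, and let $u_0$ be a nonnegative finite measure such that $u_0(\{x\})\le8\pi$ for all $x\in\R^2$. Then problem \eqref{pop}--\eqref{ini} has at most one solution on any interval $(0,T)$.
\end{thm}

For measures, the constructions in \cite{BGK} and \cite{BBB} give uniqueness in a ball of a function space, or for small mass. Theorem \ref{uniq} restricts neither the norm of the solution nor the total mass.

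\begin{rem}
The number $8\pi$ cannot be increased in either theorem. For $M\in(8\pi,M_\tau)$, the two self-similar solutions from \cite{BCD} have the same initial data, as observed in \cite{BGK}, and they have different asymptotics. Thus $8\pi$, which does not limit global existence when $\tau$ is large, is exactly the threshold for the uniqueness of solutions issued from a point mass.
\end{rem}

Our starting point is the idea of Biler, Guerra and Karch \cite{BGK}: in scale invariant norms, the chemical produced by a given density is smaller by a negative power of $\tau$. We use it to show that the self-similar solution has a very large basin of attraction. It then suffices to find \emph{one} moment at which a given solution lies in that basin, and no Lyapunov functional in self-similar variables is needed. We find such a moment among those at which the dissipation of the free energy is not much larger than $M/t$. The main new ingredient, Lemma \ref{static}, states that a concentrated state of mass $M\le8\pi$ always dissipates more than that.

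Several other tools are borrowed. The lower bound for the free energy comes from \cite{CC}, and the symmetrized virial identity from the parabolic-elliptic theory \cite{SS}. The mechanism behind Lemma \ref{static} is akin to the expansion of the mass of bubbling solutions of mean field equations in \cite{CLin}. The argument with upper limits is of the type used in \cite{K}. The reduction of general measures to their atoms is in the spirit of \cite{GG,BM}.

\section{Preliminaries}

We write $G_t(x)=(4\pi t)^{-1}\e^{-|x|^2/(4t)}$ and $G=G_1$. The norm of $L^p(\R^2)$ is $\|\cdot\|_p$, and $B_r$ is the disc of radius $r$ centered at $0$. Throughout, $\tau\ge1$. For $1\le r\le q\le\infty$, the heat semigroup satisfies
\begin{equation}\label{lin}
\|\e^{t\Delta}f\|_q\le Ct^{1/q-1/r}\|f\|_r,\qquad
\|\nabla\e^{t\Delta}f\|_q\le Ct^{-1/2+1/q-1/r}\|f\|_r .
\end{equation}
For a function $z$ and a vector field $h$, set
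$$
Sz(t)=\frac1\tau\int_0^t\e^{(t-s)\Delta/\tau}z(s)\dd s,\qquad
\cB(z,h)(t)=-\int_0^t\nabla\e^{(t-s)\Delta}\cdot\big(z(s)h(s)\big)\dd s ,
$$
and let $\xn z\xn=\sup_t t^{1/2}\|z(t)\|_2$, the supremum being taken over the time interval under consideration.

A \emph{solution} of \eqref{pop}--\eqref{ini} on $(0,T)$, $T\le\infty$, is a pair $(u,v)$ such that $u\ge0$, the quantity $\|u(t)\|_1+t^{1/2}\|u(t)\|_2$ is bounded on $(0,T')$ for each $T'<T$, and
\begin{equation}\label{D}
u(t)=\e^{t\Delta}u_0+\cB(u,\nabla v)(t),\qquad v(t)=\e^{t\Delta/\tau}v_0+Su(t).
\end{equation}
The gain in $\tau$ is expressed by the following version of the estimates of \cite{BGK}.

\begin{lem}\label{gain}
With an absolute constant $C$,
\begin{gather}
\|Sz(t)\|_\infty+\|\nabla Sz(t)\|_2\le C\tau^{-1/2}\xn z\xn,\label{S1}\\
t^{1/4}\|\nabla Sz(t)\|_4\le C\tau^{-1/4}\xn z\xn,\qquad
\xn\cB(z,h)\xn\le C\xn z\xn\,\sup_t t^{1/4}\|h(t)\|_4 .\label{S2}
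\end{gather}
\end{lem}

\begin{proof}
By \eqref{lin}, the left-hand side of \eqref{S1} is at most $C\tau^{-1/2}\int_0^t(t-s)^{-1/2}\|z(s)\|_2\dd s$. Similarly,
\begin{align*}
\|\nabla Sz(t)\|_4&\le C\tau^{-1/4}\int_0^t(t-s)^{-3/4}\|z(s)\|_2\dd s,\\
\|\cB(z,h)(t)\|_2&\le C\int_0^t(t-s)^{-3/4}\|z(s)\|_2\|h(s)\|_4\dd s .
\end{align*}
The substitution $s=\theta t$ gives convergent Beta integrals.
\end{proof}

\begin{rem}\label{var}
We need two variants of \eqref{S2}. First, if the suprema over $(0,\infty)$ are finite, the inequalities remain true when $\limsup_{t\to\infty}$ is taken on both sides in place of the suprema. This follows from the substitution $s=\theta t$ and the Fatou lemma. Second, for $t\le\varrho^2$ the estimates \eqref{lin} hold in the uniformly local norms $\|f\|_{q,\varrho}=\sup_x\|f\|_{L^q(x+B_\varrho)}$, with constants independent of $\varrho$, see \cite{MT}. Hence \eqref{S2} holds in these norms on the interval $(0,\varrho^2)$.
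\end{rem}

Solutions are regular for $t>0$. Indeed, $\|\nabla v\|_4\le Ct^{-1/4}$ by \eqref{S2}. Hence $\|u\nabla v\|_1\le Ct^{-1/2}$, so that $\|u(t)\|_1=M$. Next, \eqref{lin} and \eqref{D} give successively
\begin{equation}\label{reg}
\|u(t)\|_3\le Ct^{-2/3},\qquad\|\nabla v(t)\|_\infty\le Ct^{-1/2},\qquad\|u(t)\|_\infty\le Ct^{-1},
\end{equation}
where for the last bound the Duhamel formula is started at $t/2$. If $v_0=0$, the constants in \eqref{reg} depend only on upper bounds for $M$ and $\xn u\xn$, and not on $\tau$. Standard parabolic theory then shows that $u$ and $v$ are smooth, $u>0$, and $u(t),v(t)\in H^k$ for all $k$. It also gives the scale invariant bounds
\begin{equation}\label{der}
t^{1+j+k/2}\|\partial_t^j\nabla^ku(t)\|_\infty\le C\big(j,k,\tau,M,\xn u\xn,\|\nabla v_0\|_2\big).
\end{equation}

The free energy and its dissipation are
$$
F=\int\Big(u\log u-uv+\frac12|\nabla v|^2\Big),\qquad
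D=\int u|\nabla\log u-\nabla v|^2+\frac1\tau\|\Delta v+u\|_2^2 .
$$
Condition \eqref{mom} is propagated in time, because $\|u\nabla v\|_1$ is integrable near $t=0$. Under this condition $F(t)$ is finite for $t>0$, and we have the classical inequality (see \cite{CC,CM})
\begin{equation}\label{en}
F(t_2)+\int_{t_1}^{t_2}D(t)\dd t\le F(t_1),\qquad0<t_1<t_2<T.
\end{equation}

Finally, we quote two known results. The Onofri inequality \cite{O} states that, for $\lambda>0$ and $H_\lambda(x)=\lambda/\big(\pi(\lambda+|x|^2)^2\big)$,
\begin{equation}\label{ono}
\log\int\e^{g}H_\lambda\le\int gH_\lambda+\frac1{16\pi}\|\nabla g\|_2^2,\qquad g\in H^1(\R^2).
\end{equation}
By the theorem of Chen and Li \cite{CLi}, every classical solution of $-\Delta\varphi=\e^\varphi$ on $\R^2$ with $\int\e^\varphi<\infty$ satisfies $\e^{\varphi}=8\pi H_\lambda(\cdot-x_0)$ for some $\lambda>0$ and $x_0\in\R^2$.

\section{Proof of the main results}

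The proof has two parts. In the first, we show that the solutions under consideration satisfy $t^{1/2}\|u(t)\|_2\le C_0$ asymptotically, with a constant $C_0$ independent of the solution and of $\tau$. In the second, we compare two such solutions by means of Lemma \ref{gain}.

The first part rests on three lemmata. We begin with the basin of attraction. Note that the chemical is not assumed to be small.

\begin{lem}\label{basin}
For each $A>0$ there exist $\tau_A$ and $C_A$ with the following property. Let $\tau\ge\tau_A$, and let $(u,v)$ be a solution on $(0,T)$ with $M\le8\pi$. If $\|v(t_1)\|_\infty+\|\nabla v(t_1)\|_2\le A$ for some $t_1\in(0,T)$, then
$$
\|u(t)\|_2\le C_A(t-t_1)^{-1/2}\qquad\text{for }t_1<t<T .
$$
\end{lem}

\begin{proof}
Move the origin of time to $t_1$. The function $N(t)=\sup_{0<s\le t}s^{1/2}\|u(s)\|_2$ is continuous and $N(0+)=0$. As long as $N(t)\le\tau^{1/2}$, estimates \eqref{lin}, \eqref{S1} and \eqref{S2} give
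$$
0\le v\le C,\qquad\|\nabla v(t)\|_4\le C(\tau/t)^{1/4}.
$$
Here and below the constants depend only on $A$.

We use the classical substitution $z=u\e^{-v}$, for which $u_t=\nabla\cdot(\e^v\nabla z)$, and we put $Y=\int\e^vz^2$. Then
\begin{align*}
Y'&=-2\int\e^v|\nabla z|^2-\frac1\tau\int\e^vz^2(\Delta v+u)\\
&\le-2\int\e^v|\nabla z|^2+\frac1\tau\int\e^v\big(2z\nabla z\cdot\nabla v+z^2|\nabla v|^2\big)\\
&\le-\|\nabla z\|_2^2+\frac C\tau\|z\|_4^2\|\nabla v\|_4^2 .
\end{align*}
Since $\|z\|_4^2\le C\|z\|_2\|\nabla z\|_2$, the last term is at most $\frac12\|\nabla z\|_2^2+CY/(\tau t)$. The Nash inequality and $\|z\|_1\le8\pi$ give $Y\le C\|\nabla z\|_2$. Thus, for large $\tau$,
$$
Y'\le-cY^2+\frac{Y}{2t},\qquad\text{that is,}\qquad\big(t^{1/2}/Y\big)'\ge ct^{1/2}.
$$
It follows that $Y\le C/t$, and therefore $N(t)\le C_A$. If $\tau>C_A^2$, then by continuity $N$ never reaches $\tau^{1/2}$, and the bound holds on the whole interval.
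\end{proof}

The second lemma does not involve time. We use the notation
$$
d=M\Big(1-\frac M{8\pi}\Big).
$$

\begin{lem}\label{static}
There exist absolute constants $\tau_1$ and $K$ with the following property. Let $0<U\in L^1\cap L^\infty$ and $V\in L^1\cap H^2$ be smooth, with $\nabla V\in L^\infty$ and $M=\int U\le8\pi$. Suppose that, for some $\varepsilon\ge0$,
\begin{equation}\label{hyp}
\|V\|_1\le8\pi+1,\qquad-\Delta G*V\le\frac M{8\pi}+\varepsilon\quad\text{on }\R^2 .
\end{equation}
Put $q=\Delta V+U$ and $I=\int U|\nabla\log U-\nabla V|^2$. If $\tau\ge\tau_1$ and $\|U\|_2\ge K$, then
\begin{equation}\label{gap}
\tau I+\|q\|_2^2+2M\varepsilon\ge M+\min\big\{1,\ d+\|U\|_2^{-2}\big\}.
\end{equation}
\end{lem}

\begin{proof}
Suppose that the lemma is false. Then \eqref{gap} fails along a sequence of $(U,V,\varepsilon,\tau)$ for which $\tau\to\infty$ and $\ell:=\|U\|_2^{-1}\to0$. We omit the index and pass to subsequences freely. All limits and all symbols $o(\cdot)$ refer to this sequence, and constants are uniform along it. In particular, $I+\|q\|_2^2\le C$. The hypotheses are invariant under translations.

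\smallskip
\emph{Step 1. The density is close to a single bubble.}
Let $f(x)=\ell\sqrt{U(\ell x)}$ and $\varphi(x)=V(\ell x)$. Then $\|f\|_2^2=M$, $\|f\|_4=1$ and
$$
\|\Delta\varphi+f^2\|_2=\ell\|q\|_2\to0,\qquad\|2\nabla f-f\nabla\varphi\|_2^2=\ell^2I\to0 .
$$
Hence $\|\nabla^2\varphi\|_2=\|\Delta\varphi\|_2\le C$. Expanding the square, we also get
$$
4\|\nabla f\|_2^2+\|f\nabla\varphi\|_2^2=\ell^2I-2\int f^2\Delta\varphi\le C .
$$
Since $1=\|f\|_4^4\le C\|f\|_{H^1}^2\sup_x\|f\|_{L^2(x+B_1)}^2$, after a translation we have $\|f\|_{L^2(B_1)}\ge c>0$. If $m$ is the mean of $\nabla\varphi$ over $B_1$, then
$$
c|m|\le\|f\nabla\varphi\|_2+\|f\|_4\|\nabla\varphi-m\|_{L^4(B_1)}\le C .
$$
So $\varphi-\varphi(0)$ is bounded in $H^2_{\rm loc}$, and $f$ is bounded in $H^1$.

The weak limits $\varphi_*$ and $f_*\not\equiv0$ satisfy $2\nabla f_*=f_*\nabla\varphi_*$ and $-\Delta\varphi_*=f_*^2$. Thus $f_*^2$ is a positive multiple of $\e^{\varphi_*}$, the function $\varphi_*$ is smooth, and $f_*^2=8\pi H_\lambda(\cdot-x_0)$ by the Chen--Li theorem. This limit has mass $8\pi$, while $M\le8\pi$. Therefore $M\to8\pi$ and $f^2\to f_*^2$ in $L^1(\R^2)$.

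Define
$$
\kappa(r)=\int U(x)\frac{|x|}{|x|+r}\dd x,\qquad X=\int U(x)\min\{|x|^2,1\}\dd x,\qquad E=d+X>0 .
$$
The function $\kappa$ is decreasing, $\kappa\le M$, and $\int_{|x|\ge r}U\le2\kappa(r)$. The convergence in $L^1$ and the fact that $\int|x|^2f_*^2=\infty$ give
\begin{equation}\label{bub}
\lim_{L\to\infty}\limsup\,\kappa(L\ell)=0,\qquad\ell^2=o(X).
\end{equation}

\smallskip
\emph{Step 2. Almost all of the dissipation is used by $q\approx MG$.}
We have $\|G\|_2^2=1/(8\pi)$ and $\int UG\ge(M-X)/(4\pi)$. By \eqref{hyp}, $\int G\Delta V\ge-M/(8\pi)-\varepsilon$. Consequently,
$$
\|q\|_2^2=\|q-MG\|_2^2+2M\int qG-\frac{M^2}{8\pi}\ge\|q-MG\|_2^2+\frac{M^2}{8\pi}-4X-2M\varepsilon .
$$
Since $M^2/(8\pi)=M-d$ and \eqref{gap} fails, we obtain
\begin{equation}\label{small}
\tau I+\|q-MG\|_2^2\le2d+\ell^2+4X\le5E .
\end{equation}

\smallskip
\emph{Step 3. A virial inequality.}
Let $\Gamma(x)=x/(2\pi|x|^2)$ and
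$$
W=\nabla V+\Gamma*U,\qquad W_0=M\,\Gamma*G=\frac M{2\pi}\,\frac{x}{|x|^2}\big(1-\e^{-|x|^2/4}\big),\qquad Z=W-W_0 .
$$
These are gradient fields with $\nabla\cdot W=q$ and $\nabla\cdot Z=q-MG$. By the Plancherel theorem, $\|\nabla W\|_2=\|q\|_2\le C$ and $\|\nabla Z\|_2^2\le5E$.

For a bounded Lipschitz vector field $b$, put
$$
\cV(b)=\int U\,\nabla\cdot b-\frac1{4\pi}\iint U(x)U(y)\frac{(b(x)-b(y))\cdot(x-y)}{|x-y|^2}\dd x\dd y .
$$
An integration by parts and symmetrization show that $\cV(b)+\int Ub\cdot W$ is equal to $-\int Ub\cdot(\nabla\log U-\nabla V)$. Hence
\begin{equation}\label{vir}
\Big|\cV(b)+\int U\,b\cdot W\Big|\le\Big(I\int U|b|^2\Big)^{1/2}.
\end{equation}
Now let $b(x)=(1-\omega(r))x$, where $r=|x|$ and $\omega$ is nondecreasing. Write $\omega_x=\omega(|x|)$. Using $|x-y|\le|x|+|y|$, we find
\begin{align*}
\frac{(b(x)-b(y))\cdot(x-y)}{|x-y|^2}
&=1-\frac{\omega_x+\omega_y}2-\frac{(\omega_x-\omega_y)(|x|^2-|y|^2)}{2|x-y|^2}\\
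&\le1-\frac{\omega_x|x|+\omega_y|y|}{|x|+|y|}.
\end{align*}
The double integral in $\cV(b)$ is therefore at most $M^2-2\int U\omega\,(M-\kappa)$. As $\nabla\cdot b=2-2\omega-r\omega'$, we arrive at
\begin{equation}\label{low}
\cV(b)\ge2d+\int U\Big[\Big(\frac M{2\pi}-2-\frac{\kappa(r)}{2\pi}\Big)\omega-r\omega'\Big].
\end{equation}

\smallskip
\emph{Step 4. The tail of $U$ decays like a power.}
By \eqref{hyp}, $\|G*W\|_\infty\le C$. Moreover, $\|W-G*W\|_4\le C\|\nabla W\|_2$ and $\|U\|_{4/3}\le C\ell^{-1/2}$. Thus $\int U|W|\le C\ell^{-1/2}$.

Take $\omega=r/(r+R)$. Then $|b|\le R$, $r\omega'\le\omega$ and $\int U\omega=\kappa(R)$. Fix $L$ so that eventually $\kappa(L\ell)\le\pi/2$. Since $M\to8\pi$, the bracket in \eqref{low} is at least $\omega/2$ for $r\ge L\ell$, and at least $\omega/2-4L\ell/R$ for $r<L\ell$. Now \eqref{vir} yields
$$
\kappa(R)\le C\big(\ell/R+R\,\ell^{-1/2}\big),\qquad R>0 .
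$$
We use this bound for $R\le\ell^{3/4}$, and the monotonicity of $\kappa$ for larger $R$, to get
\begin{equation}\label{tail}
\kappa(R)\le C(\ell/R)^{1/4},\qquad\ell\le R\le2 .
\end{equation}

\smallskip
\emph{Step 5. A weighted estimate of $Z$.} We claim that
\begin{equation}\label{Z}
\int_{B_2}U|Z|^4\le CE^2 .
\end{equation}
Let $\bar Z$ be the mean of $Z$ over $B_\ell$. Cover $B_2$ by $A_0=B_\ell$ and the annuli $A_j=B_{2^j\ell}\setminus B_{2^{j-1}\ell}$, where $j\ge1$ and $2^{j-1}\ell<2$. By interpolation and \eqref{tail},
$$
\|U\|_{L^{20/19}(A_j)}\le\|U\|_{L^1(A_j)}^{9/10}\|U\|_2^{1/10}\le C2^{-9j/40}\ell^{-1/10}.
$$
The means of $Z$ over two consecutive discs differ by at most $C\|\nabla Z\|_2$. So the Sobolev--Poincar\'e inequality gives
$$
\|Z-\bar Z\|_{L^{80}(A_j)}^4\le C(j+1)^4(2^j\ell)^{1/10}\|\nabla Z\|_2^4 .
$$
By the H\"older inequality,
\begin{equation}\label{Zosc}
\int_{B_2}U|Z-\bar Z|^4\le C\sum_{j\ge0}(j+1)^42^{-j/8}\,\|\nabla Z\|_2^4\le CE^2 .
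\end{equation}
To estimate $\bar Z$, apply \eqref{vir} to $b=\chi e$, where $e$ is a constant unit vector and $\chi=\min\{1,(2-r)_+\}$. This field is constant on $B_1$, so $|\cV(b)|\le C\int_{r>1}U\le CX$. Also, $|W_0|\le C\min\{r,1\}$, so $\int U|W_0|\le CX^{1/2}$. In view of \eqref{small}, we get $|\int U\chi Z|\le CE^{1/2}$. Since $\int U\chi\to8\pi$, this bound and \eqref{Zosc} give $|\bar Z|\le CE^{1/2}$, and \eqref{Z} follows.

\smallskip
\emph{Step 6. Conclusion.}
Take $\omega=\min\{r^2/2,\ r/2,\ 1\}$. Then $b$ vanishes outside $B_2$, $|b|\le\min\{r,1\}$ and $\omega\le\min\{r^2,1\}$. We have $b\cdot W_0=\frac M{2\pi}(1-\omega)(1-\e^{-r^2/4})$. Considering separately $r<1$, $1<r<2$ and $r>2$, one checks that
$$
2\omega-r\omega'+4(1-\omega)\big(1-\e^{-r^2/4}\big)\ge\frac14\min\{r^2,1\}.
$$
Furthermore, $\int U\kappa\omega\le M^2L^2\ell^2+\kappa(L\ell)X$ for every $L$, so $\int U\kappa\omega=o(X)$ by \eqref{bub}. Since $M\to8\pi$, inequality \eqref{low} gives
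\begin{equation}\label{one}
\cV(b)+\int U\,b\cdot W_0\ge2d+\Big(\frac14-o(1)\Big)X .
\end{equation}
On the other hand, for every $L$,
$$
\int U|b|^{4/3}\le M(L\ell)^{4/3}+\big(2\kappa(L\ell)\big)^{1/3}X^{2/3},
$$
so this integral is $o(X^{2/3})$, again by \eqref{bub}. Using \eqref{vir}, \eqref{small} and \eqref{Z}, we obtain
$$
\cV(b)+\int U\,b\cdot W_0\le\Big(\frac{5EX}\tau\Big)^{1/2}+\Big(\int U|b|^{4/3}\Big)^{3/4}\Big(\int_{B_2}U|Z|^4\Big)^{1/4}=o(E).
$$
This contradicts \eqref{one}, because $d\ge0$ and $E=d+X>0$.
\end{proof}

The third lemma combines the previous two.

\begin{lem}\label{good}
There exist absolute constants $\tau_2$ and $C_0$ with the following property. Let $\tau\ge\tau_2$, and let $(u,v)$ be a solution on $(0,T)$ with $M\le8\pi$. Suppose that some $t_1\in(0,T)$ satisfies $t_1\ge\tau\|v_0\|_1$ and
\begin{equation}\label{crit}
t_1D(t_1)+\frac{\tau\|v_0\|_1}{t_1}<M+\min\Big\{1,\ d+\frac{\tau}{t_1\|u(t_1)\|_2^2}\Big\}.
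\end{equation}
Then $\|u(t)\|_2\le C_0(t-t_1)^{-1/2}$ for $t_1<t<T$.
\end{lem}

\begin{proof}
We pass to the length scale of the chemical. Let $\sigma=t_1/\tau$ and
$$
U(x)=\sigma u(\sqrt\sigma\,x,t_1),\qquad V(x)=v(\sqrt\sigma\,x,t_1).
$$
In the notation of Lemma \ref{static}, we have $t_1D(t_1)=\tau I+\|q\|_2^2$ and $\|U\|_2^2=\sigma\|u(t_1)\|_2^2$. By \eqref{D},
$$
v(t_1)=G_\sigma*v_0+\int_0^\sigma G_{\sigma-s}*u(\tau s)\dd s .
$$
Hence $\|V\|_1=M+\|v_0\|_1/\sigma\le8\pi+1$. Since $-\Delta G_s\le1/(4\pi s^2)$, and since $u$ and $v_0$ are nonnegative,
$$
\sup\,(-\Delta G*V)=\sigma\sup\big(-\Delta G_\sigma*v(t_1)\big)\le\frac{\|v_0\|_1}{16\pi\sigma}+\sigma\int_0^\sigma\frac{M\dd s}{4\pi(2\sigma-s)^2}.
$$
The last term equals $M/(8\pi)$. So \eqref{hyp} holds with $\varepsilon=\|v_0\|_1/(16\pi\sigma)$, and $2M\varepsilon\le\tau\|v_0\|_1/t_1$.

Assumption \eqref{crit} now says that \eqref{gap} fails. For $\tau\ge\tau_1$, Lemma \ref{static} gives $\|U\|_2<K$. Then $\|\Delta V\|_2\le K+(8\pi+1)^{1/2}$. Interpolating with the bound for $\|V\|_1$, we get $\|V\|_\infty+\|\nabla V\|_2\le A$ with an absolute constant $A$. These two norms are invariant under dilations, so Lemma \ref{basin} applies.
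\end{proof}

From now on, $\tau\ge\tau_0\ge\max\{\tau_2,17\}$. The absolute constant $\tau_0$ will be increased finitely many times. We prove Theorem \ref{uniq} first.

\begin{proof}[Proof of Theorem \ref{uniq}]
Decreasing $T$ slightly, we may assume that $T<\infty$ and that the solutions considered satisfy $\xn u\xn<\infty$.

\smallskip
\emph{Step 1. Point masses.} Let $u_0=M\delta_0$ with $M\le8\pi$. By the Jensen inequality and \eqref{S1},
$$
F(t)\le M\log\big(\|u(t)\|_2^2/M\big)+\frac12\|\nabla v(t)\|_2^2\le M\log(1/t)+C .
$$
Then \eqref{en} gives $\int_t^{T/2}D\le M\log(1/t)+C$, and so $\liminf_{t\to0}tD(t)\le M$. The right-hand side of \eqref{crit} is at least $M+\min\{1,\tau\xn u\xn^{-2}\}$. Thus \eqref{crit} holds for arbitrarily small $t_1$. Lemma \ref{good} and \eqref{reg} now yield
\begin{equation}\label{univ}
\xn u\xn\le C_0,\qquad t\|u(t)\|_\infty\le C_1,
\end{equation}
where $C_1$ is another absolute constant.

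\smallskip
\emph{Step 2. A universal bound near $t=0$.} For a general $u_0$ as in the theorem, we claim that
\begin{equation}\label{near}
\limsup_{t\to0}\,t\|u(t)\|_\infty\le C_1 .
\end{equation}
Take any sequences $t_n\to0$ and $x_n\in\R^2$. The functions $u_n(x,t)=t_nu(x_n+\sqrt{t_n}\,x,t_nt)$ are solutions with the same mass and the same norm $\xn\cdot\xn$ as $u$. By \eqref{der}, a subsequence converges locally uniformly on $\R^2\times(0,\infty)$ to some $u_*\ge0$.

We may assume that either $|x_n|\to\infty$ or $x_n\to x_*$. In the latter case we may also assume that $(x_*-x_n)/\sqrt{t_n}$ has a limit $a$ in $\R^2\cup\{\infty\}$. By dominated convergence, the linear part of $u_n$,
$$
\int G_t\Big(x-\frac{\xi-x_n}{\sqrt{t_n}}\Big)\dd u_0(\xi),
$$
tends to $u_0(\{x_*\})\,G_t(x-a)$ if $x_*$ and $a$ are finite, and to $0$ otherwise. The bounds \eqref{reg} and $\|u_n\nabla Su_n\|_1\le Ct^{-1/2}$ allow us to pass to the limit pointwise in $\nabla Su_n$, and then in $\cB(u_n,\nabla Su_n)$. Thus $u_*$ is either zero or a solution issued from a point mass not exceeding $8\pi$. By \eqref{univ}, $\lim t_nu(x_n,t_n)=u_*(0,1)\le C_1$. This proves \eqref{near}.

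\smallskip
\emph{Step 3. Comparison.} Let $u$ and $\tilde u$ be two solutions. By the assumption on the atoms, there is $\varrho>0$ such that $u_0(x+B_{2\varrho})\le9\pi$ for all $x$. Testing the equation with a cutoff function, and using $\|u\nabla v\|_1\le Ct^{-1/2}$, we see that $\|u(t)\|_{1,\varrho}\le10\pi$ for small $t$. Together with \eqref{near}, this gives $T_1\in(0,\varrho^2)$ such that
$$
t\|u(t)\|_{2,\varrho}^2\le10\pi(C_1+1)\qquad\text{for }0<t<T_1,
$$
and likewise for $\tilde u$. The difference $w=u-\tilde u$ satisfies
$$
w=\cB(w,\nabla Su)+\cB(\tilde u,\nabla Sw).
$$
By Remark \ref{var}, the finite number $\Lambda=\sup_{t<T_1}t^{1/2}\|w(t)\|_{2,\varrho}$ obeys $\Lambda\le C\tau^{-1/4}\Lambda$ with an absolute constant $C$. So $w=0$ on $(0,T_1)$ if $\tau_0$ is large enough. For later times the solutions are bounded, and the usual Gronwall argument shows that they continue to coincide.
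\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We first look for a time at which \eqref{crit} holds. For $T>1$, put
$$
\Theta(T)=\int_1^TD(t)\dd t,\qquad\phi_T(x)=\log\big(1+|x|^2/T\big).
$$
In this part of the proof, constants may depend on the solution but not on $T$. Since $u_t=\nabla\cdot\big(u\nabla(\log u-v)\big)$ and $|\nabla\phi_T|\le T^{-1/2}$, the Cauchy--Schwarz inequality gives
$$
\int u(T)\phi_T\le\int u(1)\phi_1+\int_1^T\Big(\frac{MD(t)}T\Big)^{1/2}\dd t\le C+\big(M\Theta(T)\big)^{1/2}.
$$
At time $T$, the Jensen inequality and \eqref{ono}, with $M\le8\pi$, imply that
\begin{align*}
F(T)&\ge M\log M-M\log\int\e^vH_T+\int u\log H_T+\frac12\|\nabla v\|_2^2\\
&\ge M\log M-M\int vH_T-M\log(\pi T)-2\int u\phi_T .
\end{align*}
Moreover, $\int vH_T\le(\|v_0\|_1+MT/\tau)/(\pi T)\le C$. Hence, by \eqref{en},
$$
\Theta(T)\le M\log T+C+2\big(M\Theta(T)\big)^{1/2}.
$$
It follows that $\Theta(T)\le(M+o(1))\log T$, and therefore $\liminf_{t\to\infty}tD(t)\le M$.

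The minimum in \eqref{crit} is bounded below by a positive number independent of $t_1$. Indeed, either $d>0$, or $M=8\pi$ and $\xn u\xn<\infty$ by assumption. So \eqref{crit} holds for some large $t_1$. With the notation $[z]=\limsup_{t\to\infty}t^{1/2}\|z(t)\|_2$, Lemma \ref{good} gives
$$
\xn u\xn<\infty,\qquad[u]\le C_0 .
$$
By \eqref{univ}, we also have $\xn u_M\xn\le C_0$.

The difference $w=u-u_M$ satisfies
$$
w=\big(\e^{t\Delta}u_0-MG_t\big)+\cB\big(u,\nabla\e^{t\Delta/\tau}v_0\big)+\cB(w,\nabla Su)+\cB(u_M,\nabla Sw).
$$
As $u_0$ is a finite measure of mass $M$, we have $[\e^{t\Delta}u_0-MG_t]=0$. By \eqref{lin}, the function $t^{1/4}\|\nabla\e^{t\Delta/\tau}v_0\|_4$ is bounded, since $\nabla v_0\in L^2$, and tends to zero at infinity, since $v_0\in L^1$. Thus Remark \ref{var} gives
$$
[w]\le CC_0\tau^{-1/4}[w]
$$
with an absolute constant $C$. So $[w]=0$ if $\tau_0$ is large enough.

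In other words, $t\,u(\sqrt t\,\cdot,t)\to U_M$ in $L^2$. These functions are nonnegative and have the same mass as $U_M$, so they converge in $L^1$ as well. Their gradients are uniformly bounded by \eqref{der}, so they converge in $L^\infty$, and hence in every $L^p$. Finally,
$$
\|v(t)-v_M(t)\|_\infty\le\|\e^{t\Delta/\tau}v_0\|_\infty+C\tau^{-1/2}\int_0^t(t-s)^{-1/2}\|w(s)\|_2\dd s\to0 .
$$
This completes the proof of \eqref{conv}.
\end{proof}

\begin{rem}
Lemma \ref{static} is proved by compactness, so we do not obtain a numerical value of $\tau_0$. We do not settle the question of convergence of all subcritical solutions when $\tau<\tau_0$. The bound $\liminf_{t\to\infty}tD(t)\le M$ holds for every $\tau>0$, but Lemmata \ref{basin} and \ref{static}, as well as the final comparison, use the slow diffusion of the chemical.
\end{rem}

\end{document}
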